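\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\zb{\bar z}
\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\mC{\mathcal{C}}
\def\mG{\mathcal{G}}
\def\mN{\mathcal{N}}
\def\mP{\mathcal{P}}
\def\mS{\mathcal{S}}
\def\mV{\mathcal{V}}
\def\tr{\mathrm{tr}\,}
\def\supp{\mathrm{supp}\,}

\title{\bf Gravitational Wu-Yang Monopoles of Arbitrary Mass and a Vacuum Resolution of the Misner String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kol and Porrati proposed to remove the Misner string of Taub-NUT by patching two hemispheres with a dual supertranslation. Their construction holds at leading order in $1/r$, relies on a conjectured gauge symmetry, and avoids timelike azimuthal circles only for $m/\ell\le\sqrt{5/27}$. We first make the patching exact at every radius and remove the bound. With $n$ latitude bands, all closed causal curves can be excluded if and only if $|m/\ell|<\mu_n$, where $\mu_n$ is explicit, $\mu_2=\sqrt{5/27}$ and $\mu_n\to\infty$. We then dispense with the new gauge symmetry. We construct smooth, globally hyperbolic vacuum spacetimes whose initial data are exactly Taub-NUT outside an arbitrarily thin band, which replaces the string. For small $|\ell|/m$ the exact region extends from infinity through the horizon. For arbitrary mass, NUT charge and spin it extends outside a ball, and the spacetime is causally geodesically complete. In both cases the metric can be made exact near null infinity, at early retarded times, on all but an arbitrarily small cap of the celestial sphere.
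\end{abstract}

\section{Introduction}

There are two ways to dispose of a Dirac string. Wu and Yang \cite{WuYang} keep the potentials
\begin{equation}
A_N=g(1-\cos\theta)\,d\varphi,\qquad A_S=-g(1+\cos\theta)\,d\varphi
\end{equation}
on separate patches and relate them by a gauge transformation. Alternatively one can interpolate, $A=\chi(\theta)A_N+(1-\chi(\theta))A_S$. The field is then smooth on the sphere and equals that of the monopole outside the overlap, through which the flux returns. No current is needed there, because the interpolated field is admissible initial data for the source-free Maxwell equations.

In gravity both routes meet obstacles. Misner's patching of the Taub-NUT metric \cite{Misner} makes time periodic and so produces \emph{Closed Timelike Curves} (CTC). A naive interpolation violates the Einstein constraints.

Kol and Porrati \cite{KP} modified the first route. They kept the manifold fixed and patched only the metric, using a dual supertranslation \cite{GGP1,KP0} that they conjectured to be a gauge symmetry. They established the patching at leading order in $1/r$, and found that azimuthal circles are never timelike if the mass $m$ and NUT charge $\ell$ obey $m/\ell\le\sqrt{5/27}$. The extension to the bulk was left open; see also \cite{Porrati,Kol}. The closest result along the second route is that of Tharwat and Awad \cite{TA}, who join two hemispheres of opposite NUT charge. For $m\geq0$ their metric has no CTC outside the horizon, but it is only continuous at the equator, where it needs a shell of matter of Hawking-Ellis type IV.

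In this paper we carry out both routes in the non-linear theory.
\begin{itemize}
\item We extend the transition functions of \cite{KP} to the bulk in closed form. A Taub-NUT monopole made of $n\geq2$ latitude bands can then be made free of all closed causal curves, for $-\infty<r<\infty$, if and only if
\begin{equation}\label{bound}
\left|\frac m\ell\right|<\mu_n\equiv\left(2\cot^2\frac{\pi}{2n}-1\right)\sqrt{\frac{1+4\tan^2\frac{\pi}{2n}}{27}}\,.
\end{equation}
Here $\mu_2=\sqrt{5/27}$, $\mu_3=5\sqrt7/9$, and $\mu_n$ grows like $n^2$, so every mass is allowed. The construction also covers every Kerr-NUT metric without a curvature singularity.
\item We join the northern and southern metrics across an arbitrarily thin band by a smooth \emph{vacuum} solution, which is globally hyperbolic. For small $|\ell|/m$ this can be done all the way through the horizon. For arbitrary parameters it can be done outside a ball, in a causally geodesically complete spacetime.
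\item These smooth solutions can be chosen to be exactly Taub-NUT near null infinity, at early retarded times, on all of the celestial sphere except an arbitrarily small cap.
\end{itemize}
The first result keeps the full dual charge $\ell/G$, and its physical interpretation rests on the gauge postulate of \cite{KP}. The other two are statements about ordinary general relativity, in which the band takes over the role of the string.

Section 2 defines the bulk transformation and section 3 derives \eqref{bound}. Section 4 constructs the smooth solutions and section 5 follows them to null infinity. Section 6 discusses limitations and related work. The Green's operator used in section 4 is built in the appendix.

\section{Dual Supertranslations in the Bulk}

We use the Bondi conventions of \cite{KP}, with $z=e^{i\varphi}\tan\frac\theta2$. When the news vanishes, a supertranslation $\alpha$ and a dual supertranslation $f$, both real, act respectively by
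\begin{equation}\label{actions}
C_{zz}\to C_{zz}-2D_z^2\alpha,\qquad C_{zz}\to C_{zz}-2iD_z^2f .
\end{equation}
The gauge parameters used in sections 3 and 4 of \cite{KP} are harmonic functions on a patch of the sphere. They leave the dual charge density ${\rm Im}\,D_z^2C^{zz}$ unchanged.

For harmonic $f$ the real one-form
\begin{equation}
\lambda_f=i\left(\pa_zf\,dz-\pa_{\zb}f\,d\zb\right)
\end{equation}
is closed. Given a metric $g$ whose components do not depend on the retarded time $u$, define $g^f$ by the substitution
\begin{equation}\label{bulk}
du\to du+\lambda_f
\end{equation}
in the line element. This is an Abelian group action on metrics. It is defined at every $r$ and moves no point of the manifold.

Locally $f=\eta(z)+\bar\eta(\zb)$ and $\lambda_f=d\alpha$ with $\alpha=i(\eta-\bar\eta)$. Thus $g^f$ is locally the pullback of $g$ under $u\to u+\alpha$, and \eqref{bulk} preserves the full Einstein equations and all curvature scalars. On null infinity this local map is the supertranslation $\alpha$. Since $D_z^2\bar\eta=0$,
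\begin{equation}
D_z^2\alpha=iD_z^2\eta=iD_z^2f ,
\end{equation}
so by \eqref{actions} the asymptotic action of \eqref{bulk} is the dual supertranslation $f$. On an annulus $\alpha$ may be multivalued, while $f$ and $\lambda_f$ are single-valued. For example, $f=\log|z|$ gives $\lambda_f=-d\varphi$.

We apply this to the Kerr-NUT metric \cite{GP} with spin parameter $a$,
\begin{equation}\label{KN}
g_c=-\frac\Delta\Sigma\,e^2+\frac{\sin^2\theta}{\Sigma}\,(a\,e-\Sigma\,d\varphi)^2+\frac\Sigma\Delta\,dr^2+\Sigma\,d\theta^2,\qquad e=dt+P_c\,d\varphi ,
\end{equation}
where $c\in[-1,1]$ is a constant and
\begin{equation}
\begin{aligned}
\Delta&=r^2-2mr+a^2-\ell^2, &\qquad \Sigma&=r^2+(\ell+a\cos\theta)^2,\\
P_c&=p(\cos\theta)-p(c), & p(x)&=2\ell x+ax^2 .
\end{aligned}
\end{equation}
The metric $g_N\equiv g_1$ is regular at $\theta=0$, and $g_S\equiv g_{-1}$ is regular at $\theta=\pi$. For $a=0$ these are Misner's two metrics. The combination $B_c=\Sigma-aP_c$ depends on $r$ only, and for any function $F(r,\theta)$ the inverse metric gives
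\begin{equation}\label{inverse}
\Sigma\,|d(t+F)|^2=-\frac{B_c^2}{\Delta}+\frac{P_c^2}{\sin^2\theta}+\Delta(\pa_rF)^2+(\pa_\theta F)^2 .
\end{equation}
Setting $du=dt-B_c\,dr/\Delta$ and $d\tilde\varphi=d\varphi-a\,dr/\Delta$, we obtain a form that is regular across the horizons,
\begin{equation}\label{EF}
g_c=-\frac\Delta\Sigma\,\tilde e^2-2\tilde e\,dr+\frac{\sin^2\theta}{\Sigma}\,(a\,\tilde e-\Sigma\,d\tilde\varphi)^2+\Sigma\,d\theta^2,\qquad \tilde e=du+P_c\,d\tilde\varphi .
\end{equation}

We regard all the metrics \eqref{EF} as living on one manifold $\RR_u\times\RR_r\times S^2$, with azimuth $\tilde\varphi$. Then, exactly and at every radius,
\begin{equation}\label{transition}
g_{c'}=(g_c)^f,\qquad f=\big[p(c')-p(c)\big]\log|z| .
\end{equation}
From $g_S$ to $g_N$ we have $f=4\ell\log|z|$. The boundary graviton $C$, defined by $C_{zz}=D_z^2C$, shifts by $-2if=-8i\ell\log|z|$, which is the transition function of \cite{KP}. Their patching therefore extends to all orders in $1/r$ and through both horizons.

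\section{Monopoles of Arbitrary Mass}

By a monopole we now mean a cover of $S^2$ by open patches, each carrying a regular metric, with neighboring metrics related by \eqref{bulk}. The dual charge density is the same constant on every patch, and the total charge is $\ell/G$. We call a curve causal if it consists of finitely many pieces, each lying in one patch and future-directed causal for the metric of that patch. The time orientation is fixed by $\pa_r$, which is null for all the metrics \eqref{EF}. We assume $|a|<|\ell|$, which is the condition for $\Sigma$ to be positive everywhere.

\subsection*{A Global Time Function}

For $n\ge2$ and $j=1,\dots,n$ define
\begin{equation}
\beta=\frac{\pi}{2n},\qquad \vartheta_j=(2j-1)\beta,\qquad c_j=\frac{\cos\vartheta_j}{\cos\beta},
\end{equation}
and put the metric $g_{c_j}$ on the band $|\theta-\vartheta_j|\le\beta$. Both poles are regular because $c_1=1$ and $c_n=-1$.

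On the $j$th band $|\theta-\beta|\le\vartheta_j\le\theta+\beta\le2\pi-\vartheta_j$. Hence $\cos(\theta+\beta)\le\cos\vartheta_j\le\cos(\theta-\beta)$, which is the same as $|\cos\theta-c_j|\le\tan\beta\,\sin\theta$. It follows that
\begin{equation}
|P_{c_j}|\le\sigma_n\sin\theta,\qquad \sigma_n=2\,(|\ell|+|a|)\tan\frac{\pi}{2n}.
\end{equation}
Given any $\sigma>\sigma_n$, we can enlarge the bands to overlapping open patches on which $|P_{c_j}|\le\sigma\sin\theta$.

Let $b=|\ell|-|a|$, so that $\Sigma\ge r^2+b^2$, and define
\begin{equation}\label{T}
\frac1{\kappa^2}=\max_{r\in\RR}\frac{\Delta}{(r^2+b^2)^2},\qquad T=u+\frac{\kappa^2}{b}\arctan\frac rb .
\end{equation}
The maximum exists and is positive, since the ratio tends to zero from above as $r\to\pm\infty$. By \eqref{inverse}, extended across the horizons by continuity, on every patch
\begin{equation}\label{dT}
\Sigma\,|dT|^2=\frac{\kappa^4\Delta}{(r^2+b^2)^2}-\frac{2\kappa^2(\Sigma-aP_{c_j})}{r^2+b^2}+\frac{P_{c_j}^2}{\sin^2\theta}
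\;\le\;-\kappa^2+\frac{2|a|\kappa^2}{b^2}\,\sigma+\sigma^2 .
\end{equation}
Since $\sigma_n\to0$, the right hand side can be made negative by taking $n$ large. Also $\pa_rT>0$. The single function $T$ then increases strictly along every causal curve, including those that change patches, so no such curve is closed. For $a=0$ it is enough that
\begin{equation}\label{criterion}
2|\ell|\tan\frac{\pi}{2n}<\kappa .
\end{equation}

\subsection*{The Sharp Bound}

Let $a=0$ and suppose that \eqref{criterion} fails. Take any cover by $n$ overlapping bands. On each band allow, in place of $P_c\,d\varphi$, any one-form $A$ with $dA=-2\ell\sin\theta\,d\theta\wedge d\varphi$.

Some band contains two circles $\theta'<\theta''$ with $\theta''-\theta'>\pi/n$. If $L'$ and $L''$ are their lengths on the unit sphere, Stokes' theorem gives
\begin{equation}
\Big|\oint_{\theta'}A-\oint_{\theta''}A\Big|=4\pi|\ell|(\cos\theta'-\cos\theta'')=2|\ell|\tan\frac{\theta''-\theta'}{2}\,(L'+L'')>\kappa\,(L'+L'').
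\end{equation}
On one of the circles the average $\bar A=\frac1L\oint A$ therefore obeys $|\bar A|>\kappa$. Fix $r$ at the maximum in \eqref{T}, and lift this circle by $du+A=\bar A\,ds$, where $s$ is arc length on the unit sphere. The lift closes, because $\oint du=0$. Its tangent has norm
\begin{equation}
\Sigma-\frac\Delta\Sigma\,\bar A^2=\Sigma\Big(1-\frac{\bar A^2}{\kappa^2}\Big)<0 ,
\end{equation}
so it is a CTC. Thus \eqref{criterion} is also necessary.

It remains to solve \eqref{criterion}. With $\tau=\tan\frac{\pi}{2n}$, it says that $\Sigma^2>4\ell^2\tau^2\Delta$ for all real $r$. Setting $x=|r/\ell|$ and choosing the less favorable sign of $r$, this becomes
\begin{equation}
8\tau^2\left|\frac m\ell\right|<x^3+(2-4\tau^2)\,x+\frac{1+4\tau^2}{x}\qquad\text{for all }x>0 .
\end{equation}
The derivative of the right hand side is $(x^2+1)(3x^2-1-4\tau^2)/x^2$. Its minimum lies at $x^2=(1+4\tau^2)/3$ and equals $\frac83(2-\tau^2)x$, which gives \eqref{bound}.

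To summarize:
\begin{itemize}
\item For every $m$ and every $|a|<|\ell|$ there is an exact monopole of dual charge $\ell/G$, regular for all $r\in\RR$, with non-compact time and no closed causal curves.
\item For $a=0$ this is possible with $n$ bands if and only if $|m/\ell|<\mu_n$.
\end{itemize}
The bound of \cite{KP} is the case $n=2$, with equality reached only in their limit of vanishing overlap. If disconnected patches are allowed, two always suffice: the union of the even bands and the union of the odd ones.

\section{Joining the Patches in Vacuum}

From now on we assume no gauge symmetry other than diffeomorphisms. Fix $0<\theta_1<\theta_2<\pi$. We look for smooth initial data $d=(\bar g,k)$ that agree with those of $g_N$ for $\theta<\theta_1$, agree with those of $g_S$ for $\theta>\theta_2$, and solve the vacuum constraints
\begin{equation}
\mC(d)\equiv\Big(R(\bar g)-|k|^2+(\tr k)^2,\ \ \mathrm{div}\,(k-\bar g\,\tr k)\Big)=0 .
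\end{equation}
The two metrics share the mass $m$, but may have independent parameters $\ell_I,a_I$, where $I=N,S$. The configuration of \cite{KP} has $\ell_N=\ell_S$, and that of \cite{TA} has $\ell_N=-\ell_S$.

\subsection*{Slices and Backgrounds}

For use in the next section we allow a boost $0\le v<1$. At large $r$ the slice $\mS$, and Cartesian coordinates on it, are given by
\begin{equation}\label{slice}
t=-v\,r\cos\theta,\qquad x_1+ix_2=r\sin\theta\,e^{i\varphi},\qquad x_3=\sqrt{1-v^2}\;r\cos\theta .
\end{equation}
Let $d_N$ be the data induced by $g_N$ on $\theta\le\theta_2$, and $d_S$ those induced by $g_S$ on $\theta\ge\theta_1$. We treat two cases, each with a background solution $d_0$, a small parameter $\nu$ and a closed gluing region $\Omega$. All constants may depend on $\theta_1,\theta_2$ and $v$.

\emph{Case I.} Take $a_I=0$, units with $m=1$, and $|\ell_I|\le\nu$. Multiply the right hand side of the first equation in \eqref{slice} by a function $\beta(r)$ that rises from $0$ to $1$, with $\sup v(1+|r\beta'|)<1$. If the rise takes place at large enough $r$, the slice is spacelike for small $\nu$, and near the outer horizon it is $t=0$.

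In Kruskal coordinates $U,V$ for that horizon, $-\frac\Delta\Sigma dt^2+\frac\Sigma\Delta dr^2$ is smooth as usual, and $\frac\Delta\Sigma dt$ is a smooth multiple of $UdV-VdU$. So $g_I$ extends across the bifurcation sphere away from its string \cite{MKG}, and depends smoothly on $\ell_I$. We continue the slice by the isometry $(U,V)\to(-U,-V)$. This gives $\mS=\RR\times S^2$, with two ends whose data differ only in the sign of $k$. Slices with different $\ell_I$ are identified using the angles and a radial coordinate that is smooth at the throat and equals $\pm r$ far away. The background $d_0$ is the Schwarzschild data, $\ell_I=0$, and $\Omega=\{\theta_1\le\theta\le\theta_2\}$.

\emph{Case II.} Take arbitrary $m,\ell_I,a_I$, and choose the unit of length so large that all of them are at most $\nu$ in absolute value. The slice is \eqref{slice}, so $\mS=\RR^3$, and we use $d_I$ only for $|x|\ge\frac12$. The background $d_0$ is flat, and $\Omega=\{\theta_1\le\theta\le\theta_2\}\cup\{|x|\le1\}$.

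In Cartesian coordinates it is convenient to describe a perturbation $w=(\delta\bar g,\delta k)$ by $h_{ij}=\delta\bar g_{ij}-\delta_{ij}\delta\bar g_{ll}$ and $\pi_{ij}=\delta k_{ij}-\delta_{ij}\delta k_{ll}$. The linearization of $\mC$ around flat space is then
\begin{equation}
\mP w=\left(\pa_i\pa_jh_{ij},\ \pa_i\pi_{ij}\right).
\end{equation}
With $\langle x\rangle=(1+|x|^2)^{1/2}$, we use the weighted H\"older norms
\begin{equation}
\|F\|_{s,\gamma}=\sup_x\ \langle x\rangle^\gamma\,\big\|\,y\mapsto F\big(x+\tfrac14\langle x\rangle y\big)\big\|_{C^{s,1/2}(|y|\le1)}
\end{equation}
in the ends, and ordinary H\"older norms on the compact remainder. A finite norm implies $\pa^jF=O(|x|^{-\gamma-j})$ for $j\le s$. Fix $s=300$, and define Banach spaces $X$ of perturbations and $Y$ of sources by
\begin{equation}
\|w\|_X=\|\delta\bar g\|_{s+2,1}+\|\delta k\|_{s+1,2},\qquad \|F\|_Y=\|F\|_{s,4}.
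\end{equation}

Write $\mC(d_0+w)=\mP_0w+\mN(w)$, with $\mP_0$ linear. In the ends, the constraints differ from their flat linearization by terms of the form $h\pa^2h$, $(\pa h)^2$, $\pi^2$, $h\pa\pi$ and $\pi\pa h$, where $(h,\pi)$ is the total deviation from flat data and the coefficients are smooth in $h$. Each term has weight four. Therefore $\mP_0-\mP$ maps $X$ to $Y$ in the ends, and $\mN:X\to Y$ is smooth near zero with
\begin{equation}\label{quadratic}
\|\mN(w)\|_Y\le C\|w\|_X^2,\qquad \|D\mN(w)\|_{X\to Y}\le C\|w\|_X .
\end{equation}

\subsection*{An Approximate Solution}

A plain interpolation between $d_N$ and $d_S$ violates the constraints at order $|x|^{-3}$, which decays too slowly to lie in $Y$. We remove this term by hand.

Away from the string, the Cartesian components of \eqref{KN} are smooth functions of the direction and of $(m,\ell,a)/r$. The terms linear in $a$ cancel, and
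\begin{equation}\label{expansion}
g_{N,S}=g_{\rm flat}+\frac{2m}{r}(dt^2+dr^2)-4\ell_{N,S}\,(\cos\theta\mp1)\,dt\,d\varphi+O(r^{-2}).
\end{equation}
In each end we can therefore write
\begin{equation}
w_I\equiv d_I-d_0=w^{m}+(h_I,\pi_I)+w_I^{\rm rem}.
\end{equation}
The mass term $w^m$ is the same for $N$ and $S$, and is absent in case I. The NUT term $(h_I,\pi_I)$ is homogeneous of degree $(-1,-2)$. Both are annihilated by $\mP$, as one sees by differentiating the exact constraints with respect to the parameters. The remainder is $O(\nu)$ and decays one power faster, together with all its derivatives.

By \eqref{expansion}, the NUT term is axisymmetric and odd under $\varphi\to-\varphi$. An axisymmetric odd scalar vanishes, so $\pa_i\pa_jh_{ij}=0$ for \emph{every} axisymmetric odd $h$. The tensors $h_I$ can thus be interpolated freely.

For $\pi_I$ we use a twist potential, as is standard for axisymmetric data \cite{Dain}. Let $\xi=\pa_\varphi$ and $\rho=|\xi|$. An axisymmetric odd symmetric tensor has the form
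\begin{equation}
\pi=\Pi[J]\equiv\frac{\xi\otimes J+J\otimes\xi}{\rho^2},\qquad J=\pi\cdot\xi,\qquad J\cdot\xi=0 .
\end{equation}
Its divergence is odd, hence parallel to $\xi$. The Killing equation gives $\xi\cdot\mathrm{div}\,\pi=\mathrm{div}\,J$, so the momentum constraint is just $\mathrm{div}\,J=0$.

For $J_I=\pi_I\cdot\xi$ we then have $\nabla\times(J_I\times\xi)=[\xi,J_I]-\xi\,\mathrm{div}\,J_I=0$. A curl-free field $Z$ that is homogeneous of degree zero equals $\nabla(x\cdot Z)$. Since $\xi/\rho^2=\nabla\varphi$, we find
\begin{equation}
J_I=\nabla\varphi\times\nabla\omega_I,\qquad \omega_I=x\cdot(J_I\times\xi).
\end{equation}
Any field of the form $\nabla\varphi\times\nabla\omega$ is divergence-free, so we may interpolate the potentials.

Let $\chi(\theta)$ be smooth, equal to $1$ for $\theta\le\theta_1$ and to $0$ for $\theta\ge\theta_2$. The potential $\chi\omega_N+(1-\chi)\omega_S$ gives the divergence-free tensor $\chi\pi_N+(1-\chi)\pi_S+\pi_*$, where
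\begin{equation}
\pi_*=(\omega_N-\omega_S)\,\Pi[\nabla\varphi\times\nabla\chi]
\end{equation}
is supported in the band. We define
\begin{equation}
w_0=\zeta'\,\big[\chi w_N+(1-\chi)w_S\big]+\zeta\,(0,\pi_*).
\end{equation}
In case I, $\zeta'=1$, and $\zeta$ is a radial cutoff supported in the two ends and equal to $1$ far out. In case II, $\zeta'=\zeta$ vanishes for $|x|\le\frac12$ and equals $1$ for $|x|\ge1$. The homogeneous part of $w_0$ is annihilated by $\mP$, so
\begin{equation}\label{approx}
\|w_0\|_X+\|\mP_0w_0\|_Y\le C\nu .
\end{equation}
Outside $\Omega$ the data $d_0+w_0$ equal $d_N$ or $d_S$, and solve the constraints exactly.

\subsection*{The Exact Solution}

In the appendix we construct a bounded linear operator $\mG:Y\to X$ such that
\begin{equation}\label{green}
\supp F\subset\Omega\quad\Longrightarrow\quad \mP_0\mG F=F,\qquad \supp\mG F\subset\Omega .
\end{equation}
Consider the equation
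\begin{equation}\label{fixed}
w=-\mG\big[\mP_0w_0+\mN(w_0+w)\big].
\end{equation}
By \eqref{quadratic} and \eqref{approx}, for small $\nu$ the right hand side is a contraction of a fixed small ball in $X$. Its fixed point obeys $\|w\|_X\le C\nu$.

If $w$ is supported in $\Omega$, then outside $\Omega$ the bracket equals $\mC(d_0+w_0)=0$. Starting from $w=0$, all iterates are therefore supported in $\Omega$, and so is their limit. Applying $\mP_0$ to \eqref{fixed} and using \eqref{green} gives
\begin{equation}
\mC(d_0+w_0+w)=0 .
\end{equation}
The appendix shows that $w$ is $C^\infty$.

These data have a smooth maximal globally hyperbolic development, and any development of an open part of the data embeds isometrically in it \cite{CBG,HE}. The spacetime is therefore exactly $g_N$ or $g_S$ on the domains of dependence of the two exact regions. In case II the data are a small perturbation of flat space, and we check in the appendix that the stability theorem of Ionescu and Pausader \cite{IP} applies.

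Restoring units, we have shown that for all $0<\theta_1<\theta_2<\pi$ and $0\le v<1$ there are constants $c_0,C_0>0$ with the following properties.
\begin{itemize}
\item[I.] If $m>0$, $a_I=0$ and $|\ell_I|\le c_0m$, there is a smooth globally hyperbolic vacuum spacetime with a complete Cauchy surface $\RR\times S^2$. Its data are exactly those of $g_N$ for $\theta<\theta_1$ and of $g_S$ for $\theta>\theta_2$, from one infinity through the bifurcation sphere to the other.
\item[II.] For arbitrary $m,\ell_I,a_I$ there is a smooth, globally hyperbolic, causally geodesically complete vacuum metric on $\RR^4$. Its data are exactly those of $g_N$ for $\theta<\theta_1$ and of $g_S$ for $\theta>\theta_2$, at all $r>C_0\max(|m|,|\ell_I|,|a_I|)$.
\end{itemize}
In both cases $\bar g-\delta=O(1/r)$ and $k=O(1/r^2)$ in every direction. There is no string, no matter and no closed causal curve.

\section{Taub-NUT at Null Infinity}

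Dual supertranslation charges are measured at null infinity, and the waves emitted by the band could spoil the exact region before it gets there. For $v=0$ one expects at most a hemisphere to survive. We now show that a boosted slice protects almost the whole sphere.

Fix $0<\ep<\pi/2$ and define the $C^1$ function
\begin{equation}
q(\theta)=\begin{cases}1, & \theta\le\pi-\ep,\\ \cos\frac12(\theta-\pi+\ep), & \theta\ge\pi-\ep,\end{cases}
\qquad\quad q'^2=\frac{1-q^2}{4}.
\end{equation}
Choose $v$ with $q(\pi)=\cos\frac\ep2<v<1$. By continuity there is $\theta_1\in(\pi-\ep,\pi)$ with
\begin{equation}\label{angle}
-v\cos\theta_1>q(\theta_1).
\end{equation}
Take any $\theta_2\in(\theta_1,\pi)$, and build the spacetime of case I or II.

We work with the metric $g_N$ on $\mV=\{r>r_1,\ \theta<\theta_1\}$, and write $t'=t+vr\cos\theta$. For large $r_1$ the surface $\mV\cap\{t'=0\}$ lies in the exact region of the data. Moreover $g_N$ is uniformly close to the flat metric on the closure of $\mV$. So $t'$ is a time function there, and causal curves have bounded coordinate speed with respect to it.

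Write $B=r^2+(\ell+a)^2$ and $P$ for the functions $B_c$ and $P_c$ of $g_N$. Let $u=t-r_*$ with $dr_*=B\,dr/\Delta$. Choose a constant $\Lambda>\sup_{\theta\le\theta_1}P^2/\sin^2\theta$, and set
\begin{equation}
\Phi=t-\tilde r\,q(\theta),\qquad \tilde r=r_*+\Lambda\int_r^\infty\frac{dr'}{\Delta(r')}=r+O(\log r).
\end{equation}
Equation \eqref{inverse} gives
\begin{equation}
\Sigma\,|d\Phi|^2=\frac{P^2}{\sin^2\theta}-q^2\,\frac{\Lambda(2B-\Lambda)}{\Delta}-(1-q^2)\left(\frac{B^2}{\Delta}-\frac{\tilde r^2}{4}\right).
\end{equation}
As $r\to\infty$ the factor multiplying $q^2$ tends to $2\Lambda$, and the one multiplying $1-q^2$ tends to $+\infty$. For large $r_1$ both exceed $\Lambda$, so $d\Phi$ is timelike on $\mV$. Since $\pa_t\Phi=1$, the function $\Phi$ decreases along past-directed causal curves.

Where $t'\ge0$ we have $\Phi\ge-vr\cos\theta-\tilde rq$. The right hand side is bounded below on $r=r_1$ by compactness, and on $\theta=\theta_1$ by \eqref{angle}. Let $u_0$ be a common lower bound.

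A past-directed causal curve that starts in $\mV$ with $t'\ge0$ and $\Phi<u_0$ cannot reach $\pa\mV$ while $t'\ge0$. Its speed is bounded, so if it is inextendible it meets $t'=0$ inside $\mV$. Its starting point therefore lies in the domain of dependence of the exact data. Since $\Phi<u$ for $\theta\le\pi-\ep$, our spacetime contains an isometric copy of the region
\begin{equation}\label{region}
\{\,r>r_1,\quad t'\ge0,\quad u<u_0,\quad \theta<\pi-\ep\,\}
\end{equation}
of the metric $g_N$.

At fixed $u$ and $\theta$ we have $t'\to+\infty$ as $r\to\infty$. Hence \eqref{region} contains a neighborhood of every point of future null infinity with $u<u_0$ and $\theta<\pi-\ep$. There the Bondi data are those of Taub-NUT, or of Kerr-NUT in case II, to all orders in $1/r$. This part of the celestial sphere carries the dual charge
\begin{equation}
\frac{\ell}{G}\cos^2\frac\ep2 ,
\end{equation}
which is as close to the full monopole charge as we wish.

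The cap cannot be removed altogether. If $C_{zz}$ is smooth on the whole sphere, then ${\rm Im}\,D_z^2C^{zz}$ integrates to zero and cannot be a non-zero constant. This is the known topological obstruction to NUT charge \cite{RS,AS}.

\section{Discussion}

We have removed the restriction on $m/\ell$ in two ways, each with its own limitations.

The monopoles of section 3 are stationary, exact for all $r$, and carry the full charge. Like that of \cite{KP}, each is a collection of metrics rather than a single one. The sharpness argument also shows that the absence of CTC depends on the choice of patches, so the number $\sqrt{5/27}$ reflects the use of hemispheres and is not an intrinsic limit on the mass. We have defined the bulk action only for stationary metrics and harmonic parameters, which is all the monopole requires. We make no claim about radiating metrics, and we have not used the S-Matrix arguments of \cite{KP}.

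Locally, \eqref{transition} is Misner's shift of the time coordinate, which changes the parameter of Manko and Ruiz \cite{MR}. That a supertranslation proportional to $\varphi$ moves the string was observed in \cite{GGP2}. Patchwise gauge transformations on a fixed manifold were used for linearized gravity in \cite{Hull}.

The spacetimes of sections 4 and 5 need no new postulate. They differ from the treatments in \cite{Bonnor,CGG}, which keep the string and the CTC around it, and from \cite{TA}, which trades the string for a singular shell of exotic matter. For $\ell_N=-\ell_S$ and small $|\ell_N|/m$, case I replaces that shell by smooth vacuum data down to the horizon. The price is that the solutions are not stationary in general, and are exactly Taub-NUT only on a domain of dependence. In case II the horizon is lost and $m$ is not the total mass. In case I we have not studied the late-time evolution, and we do not know whether the horizon can be kept when $|\ell|/m$ is large.

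Our gluing belongs to the line of work begun by Carlotto and Schoen \cite{CS}, with the optimal decay obtained in \cite{ACR,MT}. We rely on the conic Green's functions of Mao and Tao \cite{MT}; see also \cite{MOT}. The device of cutting off a potential appears for linearized gravity in \cite{BC}. Theorem 2 of \cite{MT} preserves given data inside a distant convex cone, and two copies of it would give the data of case II for an equatorial band. Its statement covers neither the horizon nor the exact regions larger than a half-space that we used to reach null infinity.

\appendix

\section{The Green's Operator}

\subsection*{Flat Space}

We start from kernels of the type used in \cite{MT,MOT}. Let $\psi$ be a smooth function on $S^2$ with unit integral, supported in a small disc, and let $\Gamma$ be the closed convex cone over that disc. Define
\begin{equation}
W_i=\psi(\hat x)\frac{x_i}{|x|^3},\qquad K_{ij}=\psi(\hat x)\frac{x_ix_j}{|x|^3},\qquad L_{ijk}=W_i\delta_{jk}+W_j\delta_{ik}-\pa_kK_{ij}.
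\end{equation}
Gauss' law gives $\pa_iW_i=\delta^3(x)$, and homogeneity gives $\pa_jK_{ij}=W_i$. Hence $\pa_i\pa_jK_{ij}=\delta^3(x)$ and $\pa_iL_{ijk}=\delta_{jk}\delta^3(x)$. The operator
\begin{equation}
\mG_\psi F=(K_{ij}*F_0,\ L_{ijk}*F_k)
\end{equation}
thus obeys $\mP\mG_\psi=1$, and $\mG_\psi F$ is supported in the closure of $\supp F+\Gamma$.

To see that $\mG_\psi:Y\to X$ is bounded, let $E$ be smooth away from the origin and homogeneous of degree $\sigma-3$, with $\sigma=1$ or $2$. Fix $x_0$ and put $R=\langle x_0\rangle$. Split $F=F'+F''$ smoothly, with $F'$ supported within distance $R/2$ of $x_0$ and $F''$ vanishing within distance $R/3$. Within distance $R/4$,
\begin{equation}
|\pa^j(E*F'')|\le CR^{\sigma-3-j}\|F\|_{L^1}\le CR^{\sigma-3-j}\|F\|_{s,4}.
\end{equation}
For $F'$ we rescale by $R$. Convolution with $E$ is locally a pseudodifferential operator of order $-\sigma$, so it maps compactly supported $C^{s,1/2}$ functions boundedly to $C^{s+\sigma,1/2}_{\rm loc}$ \cite{Taylor}. This part has size $R^{\sigma-4}\|F\|_{s,4}$. Altogether $\|E*F\|_{s+\sigma,3-\sigma}\le C\|F\|_{s,4}$, as required.

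We will use the following observation twice. Let $\mG'$ be a bounded right inverse of $\mP$ that preserves supports in a closed set $A$. Let $\mP'$ be a differential operator with $\|\mP'-\mP\|_{X\to Y}\|\mG'\|<1$. Then the Neumann series
\begin{equation}\label{neumann}
\mG'\big[1+(\mP'-\mP)\mG'\big]^{-1}
\end{equation}
is a bounded right inverse of $\mP'$, and it also preserves supports in $A$.

\subsection*{The Ends}

In an end, $\Omega$ is the cone over a closed band $D\subset S^2$. Since $D$ is compact with smooth boundary, it is covered by finitely many small open sets $O_\alpha$ with the following property: there is a nearby disc $D_\alpha\subset D$ such that every shortest arc from $O_\alpha\cap D$ to $D_\alpha$ stays in $D$.

Take $\psi_\alpha$ supported in $D_\alpha$. Take a partition of unity $\chi_\alpha$ on $\RR^3$ that is homogeneous of degree zero for $|x|\ge\frac12$, and subordinate there to the $O_\alpha$ over $D$. The direction of $x+y$ lies on the arc from $\hat x$ to $\hat y$, and $|x+y|\ge|x|$ when this arc is short. Therefore $\mG'=\sum_\alpha\mG_{\psi_\alpha}\chi_\alpha$ preserves supports in $A=\{|x|\ge1,\ \hat x\in D\}$. This angular decomposition follows \cite{MT}.

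Now rescale lengths by a large factor $L$. The operator $\mP_0-\mP$, cut off to zero for $|x|\le\frac12$ and left unchanged near $A$, has norm $O(1/L)$. By \eqref{neumann} we obtain \eqref{green} for sources supported in $\Omega\cap\{|x|\ge L\}$.

\subsection*{The Interior}

Call a point of $\Omega$ \emph{good} if some bounded operator satisfies \eqref{green} for all sources supported in $\Omega$ and in a fixed neighborhood of that point. The good points form a relatively open set, which contains $\Omega\cap\{|x|>L\}$. By a partition of unity, a single operator works for any compact set of good points.

Take coordinates centered at $p\in\Omega$. We claim that $p$ is good if there is a closed convex cone $\Gamma$, with non-empty interior, such that
\begin{itemize}
\item[(i)] $x+y\in\Omega$ for all small $x\in\Omega$ and small $y\in\Gamma$;
\item[(ii)] every small non-zero $y\in\Gamma$ is good.
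\end{itemize}

To prove this, make the background metric equal to $\delta_{ij}$ at $p$ by a linear change of coordinates, and choose $\psi$ supported in $\Gamma$. Magnify the coordinates until (i) and (ii) hold for $|x|,|y|\le3$, and until $\mP_0-\mP$ is as small as \eqref{neumann} requires after being cut off between $|x|=2$ and $|x|=3$. We obtain an operator $\mG''$ with $\mP_0\mG''F=F$ on $|x|\le2$ and $\supp\mG''F\subset\supp F+\Gamma$.

Let $\zeta$ equal $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For $F$ supported in $\Omega\cap\{|x|\le\eta\}$ with $\eta$ small, $\zeta\mG''F$ is supported in $\Omega$ by (i), and
\begin{equation}
\mP_0(\zeta\mG''F)=F+[\mP_0,\zeta]\,\mG''F .
\end{equation}
The last term is bounded in $Y$ by $C\|F\|_Y$. It is supported in $\Omega$, within distance $\eta$ of $\Gamma\cap\{\frac12\le|x|\le3\}$. By (ii), for small $\eta$ this is a compact set of good points, so the term can be removed. This proves the claim.

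The interior of $\Omega$ is connected and contains good points. If it also contained a point that is not good, there would be a coordinate ball of good points with a non-good interior point $p$ on its boundary. A cone pointing from $p$ into the ball satisfies (i) and (ii), a contradiction.

At a boundary point, $\Omega$ is locally one side of a smooth surface, or the union of two such regions meeting transversally. A narrow cone pointing strictly into each of them satisfies (i) and (ii). Hence all points are good. A last partition of unity, between the ends and the compact remainder, gives \eqref{green}.

\subsection*{Smoothness and Completeness}

Let $\phi_y$, for small $y\in\RR^3$, be a smooth family of diffeomorphisms supported in a small ball, which act as translations by $y$ near its center. The operator $\mG$ is built from smooth cutoffs, differential operators and the convolutions above, by finitely many sums, products and inversions. Conjugating any of these ingredients by $\phi_y^*$ gives a family that is smooth in $y$ in operator norm. For the convolutions this follows from the coordinate invariance of pseudodifferential operators. The same is then true of $\mG$.

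Since $d_0$ and $w_0$ are smooth, the pullback of \eqref{fixed} by $\phi_y$ is a contraction that depends smoothly on $y$. Its unique small fixed point is $\phi_y^*w$, which is therefore smooth in $y$ by the implicit function theorem. Evaluating at the center of the ball shows that $w$ is $C^\infty$ there.

Finally, consider case II. The global regularity theorem of \cite{IP} (Theorem 1.3 of the arXiv version), with the scalar field set to zero, implies the following. Let $\sigma=\frac12-\frac14\cdot10^{-10}$. Vacuum data on $\RR^3$ have a development on $\{t\ge0\}\subset\RR^4$ that stays close to Minkowski space and is future causally geodesically complete, provided that $|\nabla|^{1-\sigma}(\bar g-\delta)$ and $|\nabla|^{-\sigma}k$ are sufficiently small in the norm
\begin{equation}\label{IPnorm}
\sum_{|\beta'|\le|\beta|\le3}\|x^{\beta'}\pa^\beta\,\cdot\,\|_{H^{200}} .
\end{equation}

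Both quantities are sums of convolutions $E*F$, where $E$ is homogeneous of degree $\sigma-3$ and $F$ is a component of $\pa\bar g$ or $k$. For our data $\|F\|_{s+1,2}\le C\nu$. Split $F$ as before, with the derivatives falling on $F'$ in the near part and on $E$ in the far part. This gives
\begin{equation}
|\pa^j(E*F)|\le C\nu\,\langle x\rangle^{\sigma-2-j},\qquad j\le s .
\end{equation}
Because $\sigma<\frac12$, the function $\langle x\rangle^{\sigma-2}$ is square integrable, so \eqref{IPnorm} is $O(\nu)$. The theorem applies for small $\nu$, and applying it to $(\bar g,-k)$ gives completeness to the past.

\end{document}
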